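\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Rmk}{Remark}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\frakO}{\mathfrak{O}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qf}[1]{\left\langle #1 \right\rangle}

\title[Universal Abelian Varieties]{Universal principally polarized \\ abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A principally polarized complex abelian variety is $u$-universal if every polarization type of length $u$ is induced on one of its abelian subvarieties. For all $g$ and $u$ we decide whether such varieties exist in dimension $g$, and we compute the dimension of the locus that they form. We also show that a curve of genus $g\ge2$ with maps of every degree $n\ge2$ to a single elliptic curve exists exactly when $g\le7$.
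\end{abstract}

\maketitle

\section{Introduction}

An abelian subvariety of dimension $u$ in a principally polarized abelian variety inherits a polarization, whose \emph{type} is a chain $\delta=(d_1,\dotsc,d_u)$ of positive integers, each dividing the next. For $u\le g/2$, the varieties containing a subvariety of type $\delta$ form a Noether--Lefschetz locus $\NL_{g,\delta}$ in the moduli space $\calA_g$ \cite{Debarre,D-L}. When $g=2$ these loci are the Humbert surfaces of square discriminant, and Kani \cite{Kani} expressed membership in them as a representation problem for a quadratic form. Howe \cite{Howe} recently showed that the surfaces $\NL_{2,(n)}$ with $n\ge2$ have no common point. He also found exactly twenty pairs $(C,E)$ in which a curve $C$ of genus two has maps of every degree $n\ge2$ to an elliptic curve $E$. Cubic fourfolds behave differently: Yang and Yu \cite{Y-Y} proved that all Hassett divisors meet, and estimated the dimension of their intersection.

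To our knowledge, neither of the two existence problems treated by Howe has been solved for $g\ge3$. We solve both for every $g$. Put $m(u)=2u$ for even $u$ and $m(u)=2u+1$ for odd $u$. We prove that the loci $\NL_{g,\delta}$ with $\delta$ of length $u$ have a common point if and only if $g\ge m(u)$, and that their intersection then has dimension
\[
    \binom{g-m(u)+1}{2}+\left\lfloor\frac{u+1}{4}\right\rfloor
\]
(sections \ref{sec:Limit} and \ref{sec:Universal}). It follows that the loci of all lengths have a common point if and only if $g\not\equiv2\pmod4$. We then prove that curves with maps of every degree $n\ge2$ to one elliptic curve exist precisely in the genera $2\le g\le7$, and that $3$ is the least genus in which all these maps can be minimal (sections \ref{sec:LowGenus} and \ref{sec:HighGenus}).

The constructions rest on universal lattices. The representation of forms by sums of squares goes back to Mordell \cite{Mordell}. Earnest and Khosravani \cite{E-K} studied Hermitian lattices representing all positive integers, and Kim and Park \cite{K-P} studied those representing all binary lattices. Two techniques found in \cite{K-P} are used below: combining local universality with class number one (Lemma \ref{Lem:blocks}), and moving a representation into a sublattice according to its residues modulo a split prime (Lemma \ref{Lem:transfer}). The obstructions come from $p$-adic limits of abelian subvarieties and Hilbert reciprocity. No result of \cite{Howe} is used in the proofs.


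\section{Notations and Conventions}

All varieties are over $\C$, and curves called $C$ are smooth, projective and connected. Let $A$ be a principally polarized abelian variety of dimension $g$. We write $\Lambda=H_1(A,\Z)$ and $V=\Lambda\otimes\Q$. The polarization is a unimodular alternating form $\psi$ on $\Lambda$, and adjoints are denoted by $\dagger$. If $B$ is an abelian subvariety of dimension $u$, then $H_1(B,\Z)$ is a primitive sublattice of $\Lambda$. The elementary divisors of $\psi$ on it are $d_1,d_1,\dotsc,d_u,d_u$, where $(d_1,\dotsc,d_u)$ is the type of $B$. When $u=1$ we call $d_1$ the \emph{degree} of $B$.

\begin{Def}
Let $u\ge1$. The variety $A$ is \emph{$u$-universal} if it has an abelian subvariety of every type of length $u$. It is \emph{universal} if it is $u$-universal for all $u\le g/2$.
\end{Def}

Let $U_{g,u}\subseteq\calA_g$ be the set of $u$-universal varieties. For $u\le g/2$ each $\NL_{g,\delta}$ is Zariski closed \cite{Debarre,D-L}, and hence so is $U_{g,u}=\bigcap_\delta\NL_{g,\delta}$.

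By Poincar\'e reducibility, $A$ is isogenous to $\prod_i S_i^{n_i}$ with $S_i$ simple and pairwise non-isogenous. Accordingly $V$ is an orthogonal sum of subspaces $V_i\cong H_1(S_i,\Q)^{n_i}$. Put $D_i=\End(S_i)\otimes\Q$ and
\[
    R_i:=\End_{D_i}\bigl(H_1(S_i,\Q)\bigr).
\]
This is a simple $\Q$-algebra whose simple module is $H_1(S_i,\Q)$. It acts on $V_i$ as the commutant of $\End(A)\otimes\Q$. The latter algebra is stable under $\dagger$, so $R_i$ is too. For an abelian subvariety $B$, the space $W=H_1(B,\Q)$ is the image of an element of $\End(A)\otimes\Q$. Therefore $W$ is the sum of the spaces $W\cap V_i$, and $W\cap V_i$ is stable under $R_i$.

Next let $\frakO$ be $\Z$ or the ring of integers of an imaginary quadratic field, and put $N(x)=x\overline{x}$. We write $\qf{a_1,\dotsc,a_n}$ for the Hermitian $\frakO$-lattice with this diagonal Gram matrix, and $I_n=\qf{1,\dotsc,1}$. Over $\Z$, Hermitian means symmetric.

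\begin{Def}
A lattice $L$ \emph{primitively represents} a lattice $K$ if there is an isometric embedding $K\to L$ whose image is a direct summand of the module $L$.
\end{Def}

Let $E$ be an elliptic curve with $\frakO\subseteq\End(E)$. A primitive representation of $\qf{d_1,\dotsc,d_u}$ by $I_n$ is an $n\times u$ matrix $X$ over $\frakO$ which has a left inverse and satisfies $X^\ast X=\operatorname{diag}(d_1,\dotsc,d_u)$. If $d_1\mid\dotsb\mid d_u$, then $X$ embeds $E^u$ in the polarized product $E^n$ as a subvariety of type $(d_1,\dotsc,d_u)$.

We put $\omega=e^{2\pi i/3}$ and $E_\omega=\C/\Z[\omega]$. We will use the fact that each of the following lattices represents all positive integers \cite{E-K}:
\begin{equation}\label{Eqn:binary}
    \qf{1,1}\ \text{ over }\ \Z[i],\ \Z[\sqrt{-2}],\ \Z[\omega];
    \qquad \qf{1,2}\ \text{ over }\ \Z[\omega].
\end{equation}


\section{Limit Method}
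\label{sec:Limit}

Throughout this section we assume that, for infinitely many $k$, the variety $A$ contains an abelian subvariety $B_k$ of type
\begin{equation}\label{Eqn:types}
    \bigl(k!,\,(k!)^2,\,\dotsc,\,(k!)^u\bigr).
\end{equation}
Put $\Lambda_k=H_1(B_k,\Z)$ and $\Lambda_{k,i}=\Lambda_k\cap V_i$. Passing to a subsequence, we may assume that the rank $2u_i$ of $\Lambda_{k,i}$ does not depend on $k$. Then $\sum_iu_i=u$.

Limits are taken in the following way. Let $M$ be a free $\Z_p$-module of finite rank, and let $M_k$ be primitive submodules of a fixed rank $r$. Choose maps $j_k:\Z_p^r\to M$ with image $M_k$, and maps $s_k:M\to\Z_p^r$ with $s_kj_k=1$. By compactness, $j_k\to j$ and $s_k\to s$ along a subsequence. Since $sj=1$, the image of $j$ has rank $r$. If an algebra acts on $M\otimes\Q$ and preserves every $M_k\otimes\Q$, then $\rho j_k=j_k(s_k\rho j_k)$ for each of its elements $\rho$. Hence the induced actions on $\Q_p^r$ converge to the action $\rho\mapsto s\rho j$, for which $j$ is equivariant.

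\begin{Lem}\label{Lem:elliptic}
If $u_i>0$, then $S_i$ is an elliptic curve.
\end{Lem}

\begin{proof}
Choose an integer $c>0$ with $c\Lambda\subseteq\bigoplus_l(\Lambda\cap V_l)$. Then
\[
    c\Lambda_k\subseteq\textstyle\bigoplus_l\Lambda_{k,l}\subseteq\Lambda_k .
\]
So the $t$-th entry of the type of the middle lattice is a multiple of $(k!)^t$ and a divisor of $c^2(k!)^t$.

Fix a prime $p$. The middle sum is orthogonal, so the $p$-adic valuations of the entries of its type are those of its summands, taken together. Let $a_k$ be the least valuation occurring in the type of $\Lambda_{k,i}$. Each of the other $u_i-1$ valuations is at least $a_k+v_p(k!)-2v_p(c)$.

Apply the limit construction to $M_k=\Lambda_{k,i}\otimes\Z_p$ inside $(\Lambda\cap V_i)\otimes\Z_p$, with the algebra $R_i$. Define forms on $\Z_p^{2u_i}$ by
\[
    G_k(x,y)=p^{-a_k}\psi(j_kx,j_ky).
\]
Their matrices are integral and nonzero modulo $p$, and their $3\times3$ minors tend to $0$. A subsequence therefore converges to an alternating form $G$ of rank exactly $2$. It satisfies
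\[
    G(\rho x,y)=G(x,\rho^\dagger y)\qquad(\rho\in R_i).
\]
Thus the radical of $G$ is stable under $R_i$. The action on the quotient plane is a unital homomorphism
\begin{equation}\label{Eqn:embedding}
    R_i\longrightarrow M_2(\Q_p),
\end{equation}
which is injective because $R_i$ is simple. It carries $\dagger$ to the adjoint involution of a symplectic plane, namely $X\mapsto\operatorname{tr}(X)-X$. We obtain such a map for every prime $p$.

The elements of $F=\{\rho\in R_i:\rho^\dagger=\rho\}$ are exactly those which (\ref{Eqn:embedding}) sends to scalars. Hence $F$ is a number field which embeds in every $\Q_p$. A transitive permutation group of degree greater than $1$ has an element without fixed points, so Chebotarev's theorem gives $F=\Q$.

Now $\rho+\rho^\dagger$ and $\rho^\dagger\rho$ are rational for all $\rho\in R_i$, so every element has degree at most $2$ over $\Q$. Being simple, $R_i$ is then $\Q$, a quadratic field, or a quaternion algebra over $\Q$. In the last case (\ref{Eqn:embedding}) shows that $R_i$ splits at every finite prime, whence $R_i\cong M_2(\Q)$ by reciprocity. In every case the simple module $H_1(S_i,\Q)$ has dimension at most $2$.
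\end{proof}

For each $i$ with $u_i>0$ we define the \emph{excess} $e_i:=n_i-2u_i$.

\begin{Lem}\label{Lem:excess}
Let $u_i>0$. Then $e_i\ge0$, and $u_i$ is even if $e_i=0$. If $S_i$ has no complex multiplication, then moreover
\begin{equation}\label{Eqn:excess}
    u_i+\tfrac32e_i\ge4 .
\end{equation}
\end{Lem}

\begin{proof}
Write $E=S_i$ and $D=D_i$, and let $\psi_E$ be the principal polarization of $E$. The $D$-space $H=\Hom(E,A)\otimes\Q$ has dimension $n_i$. It carries the positive definite Hermitian form $h(f,f')=f^\dagger f'$, characterized by
\[
    \psi(fx,f'y)=\psi_E\bigl(x,h(f,f')y\bigr).
\]
The group $\Hom(E,B_k)$ is primitive in $\Hom(E,A)$ and spans a $D$-subspace of dimension $u_i$. Since $k!$ divides $\psi$ on $\Lambda_k$ and $\psi_E$ is unimodular, $h$ takes values in $k!\End(E)$ on this group. Taking limits, we see that $H\otimes\Q_p$ has a totally isotropic subspace of dimension $u_i$ over $D\otimes\Q_p$, for every $p$ such that $D\otimes\Q_p$ is a field. In particular $e_i\ge0$.

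Suppose that $D$ is imaginary quadratic and $e_i=0$. Then $H$ is hyperbolic at every nonsplit prime, so $(-1)^{u_i}\det h$ is a local norm from $D$ at all finite primes. By Hilbert reciprocity it is a local norm at infinity as well. So it is positive, and $u_i$ is even.

Suppose now that $D=\Q$. We recall that a rational quadratic space which is hyperbolic over every $\Q_p$ has signature divisible by $8$. Indeed, let it have dimension $2r$ and $s$ negative eigenvalues. Its determinant is $(-1)^r$ times a square, so $s\equiv r\pmod2$. By Hilbert reciprocity its real Hasse invariant is that of the hyperbolic space, so $\binom s2\equiv\binom r2\pmod2$. Hence $s\equiv r\pmod4$, and the signature $2(r-s)$ is divisible by $8$.

If $e_i=0$, this applies to $H$ and gives $4\mid u_i$. If $e_i=1$, it applies to $H\perp\qf{(-1)^{u_i+1}\det h}$ and gives $2u_i+1\equiv\pm1\pmod8$, so that $u_i\ge3$. If $e_i\ge2$, then (\ref{Eqn:excess}) follows from $u_i\ge1$.
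\end{proof}


\section{$u$-Universal Abelian Varieties}
\label{sec:Universal}

We first bound $U_{g,u}$ from above. Let $A$ satisfy the assumption of section \ref{sec:Limit}, as every $u$-universal variety does. Put
\[
    \epsilon=m(u)-2u\in\{0,1\},\qquad e=\sum_{u_i>0}e_i .
\]
If $u$ is odd, then some $u_i$ is odd. Lemma \ref{Lem:excess} therefore gives $e\ge\epsilon$, and
\[
    g\ge2u+e\ge m(u).
\]

Put $t=g-m(u)$ and $r=e-\epsilon$, so that $0\le r\le t$. Then $A$ is isogenous to $\prod_{u_i>0}S_i^{n_i}\times A'$, where $A'$ has dimension $t-r$ and may be taken principally polarized. Let $\kappa$ be the number of elliptic curves $S_i$ in this product that have no complex multiplication. Summing (\ref{Eqn:excess}) gives $4\kappa\le u+\frac32e$, and thus
\[
    4(\kappa-r)\le u+\tfrac32\epsilon-\tfrac52r\le u+\tfrac32 .
\]
It follows that $\kappa-r\le\lfloor(u+1)/4\rfloor$.

These elliptic curves and $A'$ can all be defined over an algebraically closed subfield of $\C$ whose transcendence degree over $\Q$ is at most
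\[
    \kappa+\binom{t-r+1}{2}\le\kappa-r+\binom{t+1}{2}
    \le\left\lfloor\frac{u+1}4\right\rfloor+\binom{t+1}{2}.
\]
Finite subgroups and polarizations descend to such a field, so the moduli point of $A$ is defined over it. On the other hand, every subvariety of $\calA_g$ of dimension $d$ has a point of transcendence degree at least $d$. We have arrived at the following bound.

\begin{Thm}\label{Thm:upper}
If $g<m(u)$, then $U_{g,u}$ is empty. If $g\ge m(u)$, then
\[
    \dim U_{g,u}\le\binom{g-m(u)+1}{2}+\left\lfloor\frac{u+1}4\right\rfloor .
\]
\end{Thm}

Four lattices suffice to attain it.

\begin{Lem}\label{Lem:blocks}
In each column of the following table, $L$ primitively represents $\qf{d_1,\dotsc,d_u}$ for all positive integers $d_1,\dotsc,d_u$.
\[
\begin{array}{c|cccc}
    u & 1 & 2 & 3 & 4\\ \hline
    \frakO & \Z[\omega] & \Z[\omega] & \Z & \Z\\
    L & I_3 & I_4 & I_7 & I_8
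\end{array}
\]
\end{Lem}

\begin{proof}
Put $K=\qf{d_1,\dotsc,d_u}$. Each $L$ has class number one, by \cite{Feit} over $\Z[\omega]$ and by \cite[106:13]{OM} over $\Z$. So it suffices to represent $K_p$ primitively by $L_p$ for every prime $p$. Indeed, the Hasse principle then embeds $K$ in $L\otimes\Q$. Its image is a primitive sublattice of $L_p$ for almost all $p$. At each remaining prime, Witt's theorem lets us replace $L_p$ by an isometric lattice containing $K_p$ primitively. The resulting global lattice lies in the genus of $L$.

Let $P$ be the orthogonal sum of $u$ planes with bases $\mathbf{e}_l,\mathbf{f}_l$ and Gram matrices
\[
    \begin{pmatrix} d_l & 1\\ 1 & 0\end{pmatrix},
\]
together with one summand $\qf{-1}$ if $u$ is odd. Then $P$ has determinant $1$ and the same rank as $L$. The vectors $\mathbf{e}_l$ span a primitive copy of $K$.

Unimodular lattices are classified by rank and determinant over $\Z[\omega]\otimes\Z_p$ for all $p$ \cite{Jacobowitz}, and over $\Z_p$ for odd $p$ \cite[92:1]{OM}. In these cases $P_p\cong L_p$.

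It remains to treat $\frakO=\Z$ and $p=2$. Since $-1$ is a sum of four squares in $\Q_2$, the spaces $I_4$ and $-I_4$ are isometric over $\Q_2$. Hence $P$ and $L$ span isometric spaces over $\Q_2$. Odd unimodular $\Z_2$-lattices on isometric spaces are isometric \cite[93:16]{OM}. So $P_2\cong L_2$ unless $u=4$ and all $d_l$ are even.

In that case, by the pigeonhole principle applied to the partial sums of the four integers $d_l/2$, there is a nonempty set $J$ with $\sum_{l\in J}d_l\equiv0\pmod8$. Take $l_0\in J$ and put
\[
    \mathbf{e}=\sum_{l\in J}\mathbf{e}_l,\qquad
    \mathbf{w}=\tfrac12\mathbf{e}+\mathbf{f}_{l_0},\qquad
    P^0=\{\mathbf{x}\in P_2:(\mathbf{x},\mathbf{e})\in2\Z_2\}.
\]
Then $P^0$ contains $K_2$ and $2\mathbf{w}$, but not $\mathbf{f}_{l_0}$. Also $(\mathbf{w},P^0)\subseteq\Z_2$, and $(\mathbf{w},\mathbf{w})=\frac14(\mathbf{e},\mathbf{e})+1$ is odd. As $P^0$ has index $2$ in both $P_2$ and $P':=P^0+\Z_2\mathbf{w}$, the lattice $P'$ is odd and unimodular. Thus $P'\cong L_2$.

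If $K_2$ were not primitive in $P'$, then $\mathbf{w}+\mathbf{x}\in\Q_2K_2$ for some $\mathbf{x}\in P^0$. This would give
\[
    \mathbf{f}_{l_0}+\mathbf{x}\in P_2\cap\Q_2K_2=K_2\subseteq P^0,
\]
which is impossible.
\end{proof}

\begin{Thm}\label{Thm:main}
A $u$-universal variety of dimension $g$ exists if and only if $g\ge m(u)$. In that case
\[
    \dim U_{g,u}=\binom{g-m(u)+1}{2}+\left\lfloor\frac{u+1}4\right\rfloor .
\]
\end{Thm}

\begin{proof}
By Lemma \ref{Lem:blocks}, the polarized products
\[
    X_1=E_\omega^3,\qquad X_2=E_\omega^4,\qquad X_3=E^7,\qquad X_4=E^8
\]
have the property that $X_s$ is $v$-universal for every $v\le s$. Here $E$ is an arbitrary elliptic curve. Let $X_0$ be a point. By cutting a type into two consecutive pieces, we see that the product of a $v$-universal and a $v'$-universal variety is $(v+v')$-universal.

Let $g\ge m(u)$ and write $u=4q+s$ with $0\le s\le3$. Then $8q+\dim X_s=m(u)$. For arbitrary elliptic curves $E_1,\dotsc,E_q$ and arbitrary $A'\in\calA_{g-m(u)}$, the product
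\begin{equation}\label{Eqn:family}
    E_1^8\times\dotsb\times E_q^8\times X_s\times A'
\end{equation}
has dimension $g$ and is $v$-universal for every $v\le u$. The number of freely varying elliptic curves is $q$ if $s\le2$ and $q+1$ if $s=3$, that is, $\lfloor(u+1)/4\rfloor$. A principally polarized variety determines its indecomposable factors up to order. So the family (\ref{Eqn:family}) maps to $\calA_g$ with finite fibers, and it attains the bound of Theorem \ref{Thm:upper}.
\end{proof}

\begin{Thm}
Let $g\ge2$. Universal varieties of dimension $g$ exist if and only if $g\not\equiv2\pmod4$. Their locus has dimension
\[
    \begin{cases}
    \lfloor(g+1)/8\rfloor & \text{if } g\equiv0,3\pmod4,\\
    \lfloor(g+1)/8\rfloor+1 & \text{if } g\equiv1\pmod4.
    \end{cases}
\]
\end{Thm}

\begin{proof}
Put $u=\lfloor g/2\rfloor$. Then $g<m(u)$ exactly when $g\equiv2\pmod4$. Otherwise the locus lies in $U_{g,u}$ and contains the family (\ref{Eqn:family}), so its dimension is given by Theorem \ref{Thm:main}.
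\end{proof}

\begin{Rmk}\label{Rmk:finite}
The proof of Theorem \ref{Thm:upper} needs only infinitely many of the types $(\ref{Eqn:types})$. Hence Theorem \ref{Thm:main} is unchanged if finitely many types are omitted from the definition of $u$-universality. The case $g=2$, $u=1$ recovers the emptiness of $\bigcap_{n\ge2}\NL_{2,(n)}$. Also, since $\calA_g$ is noetherian, for each $u\le g/2$ some finite set of types is a criterion for $u$-universality in dimension $g$.
\end{Rmk}


\section{Universal Curves of Genus Two and Three}
\label{sec:LowGenus}

\begin{Def}
A curve $C$ of genus at least $2$ is \emph{universal over} an elliptic curve $E$ if it has a map of degree $n$ to $E$ for every $n\ge2$. A map $C\to E$ is \emph{minimal} if it does not factor through an isogeny of degree greater than $1$.
\end{Def}

Let $J$ be the Jacobian of $C$. If a homomorphism $f:E\to J$ pulls the polarization back to one of degree $n>0$, then the composite of $C\to J$ with $f^\dagger$ has degree $n$. Up to translation, every nonconstant map $C\to E$ arises in this way, and it is minimal exactly when $f$ is injective \cite[Chapters 11 and 12]{B-L}.

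By Remark \ref{Rmk:finite}, no curve of genus $2$ has minimal maps of every degree $n\ge2$, even if the targets may vary. Genus $3$ is thus the first candidate. The following lemma supplies curves of both genera.

\begin{Lem}\label{Lem:jacobian}
Let $g\in\{2,3\}$ and $\tau\in\{i,\omega\}$. Let $K\subset\R^g$ be an integral lattice of rank $g$ with no orthogonal summand of rank one, and let $K^\#$ be its dual. Then
\[
    A=\C^g/(K^\#+\tau K),
\]
polarized by the Hermitian form $|\mathbf{z}|^2/\im\tau$, is the Jacobian of a curve of genus $g$. For nonzero $\mathbf{v}\in K+\tau K$, the map $f_{\mathbf{v}}:\C/\Z[\tau]\to A$, $z\mapsto z\mathbf{v}$, pulls the polarization back to one of degree $|\mathbf{v}|^2$.
\end{Lem}

\begin{proof}
The imaginary part of the form on the pair $\mathbf{a}+\tau\mathbf{b}$, $\mathbf{a}'+\tau\mathbf{b}'$ is $\mathbf{b}\cdot\mathbf{a}'-\mathbf{a}\cdot\mathbf{b}'$. So the polarization is principal. The last assertion holds because $|z|^2/\im\tau$ is the principal polarization of $\C/\Z[\tau]$.

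An indecomposable principally polarized variety of dimension $2$ or $3$ is the Jacobian of a smooth curve \cite{O-U}. If $A$ were decomposable, it would contain an elliptic curve of degree $1$. The period lattice of this curve has area $1$. By Hermite's bound it contains a nonzero vector $\mathbf{z}=\mathbf{a}+\tau\mathbf{b}$ with $|\mathbf{z}|^2/\im\tau\le2/\sqrt3$.

The minimum of $K$ is at least $2$, since a vector of norm $1$ would split $K$. So $\mathbf{b}\ne0$ would give $|\mathbf{z}|^2/\im\tau\ge2\im\tau\ge\sqrt3$. Hence $\mathbf{z}$ is real. The period lattice is then $\Z\mathbf{a}_0+\Z\tau\mathbf{b}_0$, where $\mathbf{a}_0$ and $\mathbf{b}_0$ generate $K^\#\cap\R\mathbf{z}$ and $K\cap\R\mathbf{z}$. Degree $1$ means that $\mathbf{a}_0\cdot\mathbf{b}_0=\pm1$. But then $K=\Z\mathbf{b}_0\perp(K\cap\mathbf{a}_0^\perp)$, contrary to assumption.
\end{proof}

\begin{Thm}\label{Thm:genus3}
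There is a curve of genus $3$ with a minimal map of every degree $n\ge2$ to $E_\omega$.
\end{Thm}

\begin{proof}
Let $\frakO=\Z[\omega]$. Apply Lemma \ref{Lem:jacobian} with $\tau=\omega$ to the irreducible root lattice
\[
    K=\{\mathbf{x}\in\Z^3:x_1+x_2+x_3\text{ is even}\}.
\]
Then $K+\omega K$ consists of the vectors in $\frakO^3$ whose coordinate sum lies in $2\frakO$.

We claim that every $k\ge1$ can be written as $N(x)+N(y)$ with $x+y\equiv1\pmod{2\frakO}$. The units of $\frakO$ cover the nonzero elements of $\frakO/2\frakO=\mathbb{F}_4$. So any representation in which $x$ and $y$ are not both divisible by $2$ can be adjusted by units to satisfy the congruence. For odd $k$ such a representation exists by (\ref{Eqn:binary}). If $(x,y)$ is as claimed for $k$, then $(x+y,x-y)$ represents $2k$, and $x+y$ is not divisible by $2$. The claim follows by induction.

Given $n\ge2$, apply the claim to $k=n-1$ and put $\mathbf{v}=(x,y,1)$. Then $\mathbf{v}\in K+\omega K$ and $|\mathbf{v}|^2=n$. It remains to show that $f_{\mathbf{v}}$ is injective. Since the last coordinate of $\mathbf{v}$ is $1$, the condition $z\mathbf{v}\in\frakO^3$ implies $z\in\frakO$. So $z\mapsto z\mathbf{v}$ embeds $\ker f_{\mathbf{v}}$ in
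\[
    (K^\#+\omega K)/(K+\omega K)\cong K^\#/K\cong\Z/4\Z,
\]
and the image contains no nonzero class represented in $\frakO^3$. The element of order $2$ is represented by $(1,0,0)$. Hence the kernel is trivial.
\end{proof}

The next lemma will serve for the genera $2$, $4$ and $6$.

\begin{Lem}\label{Lem:transfer}
Let $(d,\pi)=(1,\,2+i)$ or $(2,\,1+\sqrt{-2})$, and let $\frakO=\Z[\sqrt{-d}]$. Then the sublattice
\[
    L_\pi=\{(x,y)\in\frakO^2:x\equiv y\pmod\pi\}
\]
of $I_2$ represents every integer $n\ge2$.
\end{Lem}

\begin{proof}
We first show by induction that $n=N(x)+N(y)$ with $xy\ne0$. By (\ref{Eqn:binary}) we can write $n=a_1^2+a_2^2+db_1^2+db_2^2$. If at least two of these four integers are nonzero, we take $x=a_1+b_1\sqrt{-d}$ and $y=a_2+b_2\sqrt{-d}$, after exchanging $b_1$ and $b_2$ if necessary.

Otherwise $n=2k^2=N(k)+N(k)$, or $n=k^2$ with $k\ge2$. If $n=k^2$ with $k$ even, then $n/2=2(k/2)^2$ is a norm. If $n=k^2$ with $k$ odd, then $k=N(x)+N(y)$ with $xy\ne0$ by induction, and
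\[
    n=\bigl(N(x)-N(y)\bigr)^2+N(2xy)
\]
is a sum of two nonzero norms.

Now replace every factor $\pi$ of $x$ and of $y$ by $\overline\pi$. This preserves the norms and makes $x$ and $y$ prime to $\pi$. The units of $\frakO$ cover the nonzero elements of $\frakO/\pi\frakO$, which is $\mathbb{F}_5$ or $\mathbb{F}_3$. After multiplying $y$ by a unit, we have $(x,y)\in L_\pi$.
\end{proof}

The basis $(1,1)$, $(1-i,\,i)$ of $L_{2+i}$ has Gram matrix
\[
    \begin{pmatrix}2&1\\1&3\end{pmatrix}.
\]
The $\Z$-lattice $K$ with this Gram matrix is indecomposable, because it has determinant $5$ and minimum $2$. Since $K+iK\cong L_{2+i}$, Lemmas \ref{Lem:jacobian} and \ref{Lem:transfer} give a curve of genus $2$ that is universal over $\C/\Z[i]$. The existence of a universal curve of this genus is due to Howe \cite{Howe}.


\section{Universal Curves of Higher Genus}
\label{sec:HighGenus}

The Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{Stichtenoth} says that a function field generated by two subfields, of indices $n_1,n_2$ and genera $g_1,g_2$, has genus at most
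\[
    n_1g_1+n_2g_2+(n_1-1)(n_2-1).
\]
The function field of a universal curve has elliptic subfields of indices $2$ and $3$. They generate it because the indices are coprime. So the genus is at most $7$, and the genera still to be examined are $4$, $5$, $6$ and $7$. All of them occur.

\begin{Thm}\label{Thm:genus46}
There is a universal curve of genus $4$ over $\C/\Z[\sqrt{-2}]$, and one of genus $6$ over $\C/\Z[i]$.
\end{Thm}

\begin{proof}
Take $\frakO$ and $\pi$ as in Lemma \ref{Lem:transfer}, and put $E=\C/\frakO$ and $p=N(\pi)\in\{3,5\}$. Let $\Gamma_0,\Gamma_\pi\subset E\times E$ be the graphs of the endomorphisms $0$ and $\pi$. Then $\Gamma_0\cdot\Gamma_\pi=p$. So $\Gamma=\Gamma_0+\Gamma_\pi$ has $\Gamma^2=2p$ and is ample of type $(1,p)$.

A linear system of type $(1,p)$ with $p\ge3$ is free of base points unless the polarized surface is a product of elliptic curves \cite[Lemmas 10.1.1 and 10.1.2]{B-L}. In a product, one factor $E'$ would satisfy $E'\cdot\Gamma=1$. It would then have intersection number $0$ with one component of $\Gamma$, and so be a translate of that component. This would give $E'\cdot\Gamma=p$, a contradiction.

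By Bertini's theorem a general $C\in|\Gamma|$ is smooth. It is connected because it is ample, and it has genus $p+1$ by adjunction. For $\alpha,\beta\in\frakO$, the map $(s,t)\mapsto\alpha s+\beta t$ has the same degree on $C$ as on $\Gamma$, namely
\[
    N(\alpha)+N(\alpha+\beta\pi).
\]
By Lemma \ref{Lem:transfer} this takes every value $n\ge2$.
\end{proof}

\begin{Thm}\label{Thm:genus57}
There are universal curves of genus $5$ and of genus $7$ over $E_\omega$.
\end{Thm}

\begin{proof}
For $b=3$ or $b=3+\sqrt{12}$, let $C$ be the smooth projective model of
\[
    y^2=x^3+b,\qquad z^2=y^4-6y^2-3=(x^3+b-3)^2-12 .
\]
The right side of the second equation is $x^6-12$ or $x^3(x^3+2\sqrt{12})$, respectively. So $C$ is a $(\Z/2\Z)^2$-cover of the $x$-line with $10$ or $8$ branch points. By the Riemann--Hurwitz formula its genus is $7$ or $5$.

The quartic $y^4-6y^2-3$ has distinct roots, and its quadratic invariant $12\cdot(-3)+(-6)^2$ vanishes. Hence every target in the following table has $j$-invariant $0$, and we identify it with $E_\omega$.
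\[
\begin{array}{llcl}
    \text{map} & \text{target} & \text{degree} & \\ \hline
    \phi_1=(x,y) & Y^2=X^3+b & 2 & \\
    \phi_2=(y,z) & Y^2=X^4-6X^2-3 & 3 & \\
    \phi_3=(x^2,z) & Y^2=X^3-12 & 4 & (\text{genus }7)\\
    \phi_3=(x^{-1},zx^{-3}) & Y^2=2\sqrt{12}\,X^3+1 & 2 & (\text{genus }5)\\ \hline
\end{array}
\]

Let $\eta$ be a nonzero holomorphic differential on $E_\omega$. Its pullbacks by $\phi_1,\phi_2,\phi_3$ are multiples of $dx/y$, $dy/z$ and $x\,dx/z$. These belong to three different characters of the group generated by $y\mapsto-y$ and $z\mapsto-z$. So they are orthogonal for the pairing $\int_C\xi\wedge\overline{\xi'}$. The degree of any map $\phi:C\to E_\omega$ is $\int_C\phi^\ast(\eta\wedge\overline\eta)\big/\int_{E_\omega}\eta\wedge\overline\eta$. Therefore
\[
    \deg(\alpha\phi_1+\beta\phi_2+\gamma\phi_3)
    =2\bigl(N(\alpha)+\ell N(\gamma)\bigr)+3N(\beta)
    \qquad(\alpha,\beta,\gamma\in\Z[\omega]),
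\]
where $\ell=2$ in genus $7$ and $\ell=1$ in genus $5$. By (\ref{Eqn:binary}), the first term takes every nonnegative even value. Taking $\beta=0$ or $\beta=1$, we obtain every $n\ge2$.
\end{proof}

Together with section \ref{sec:LowGenus}, Theorems \ref{Thm:genus46} and \ref{Thm:genus57} complete the list of genera.

\begin{Thm}
Let $g\ge2$. A curve of genus $g$ with maps of every degree $n\ge2$ to a single elliptic curve exists if and only if $g\le7$.
\end{Thm}

\begin{Rmk}
If all the maps are required to be minimal, then such curves exist for $g=3$ and do not exist for $g=2$ or $g\ge8$. We have not decided this stronger question for $4\le g\le7$.
\end{Rmk}


\end{document}
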